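\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Courant's Theorem for Local Forms on Surfaces]{Courant's Nodal Domain Theorem for Local Positivity Preserving Forms on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
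Keller and Schwarz showed that an eigenfunction for the $n$-th eigenvalue of a positivity preserving form has at most $n+k-1$ nodal domains, where $k$ is the multiplicity. We prove the optimal bound $n$ for every local, regular such form on a subset of a closed surface, provided the form cannot be disconnected by finitely many points. No ellipticity, continuity of eigenfunctions or unique continuation is assumed.
\end{abstract}

\maketitle

\section{Introduction}
Courant's theorem, \cite{Co}, says that an eigenfunction for the $n$-th eigenvalue $\lambda_n$ of the Laplacian on a connected domain has at most $n$ nodal domains. The proof has two parts. A variational argument turns an eigenfunction with more nodal domains into one that vanishes on a whole nodal domain, and unique continuation rules this out.

The first part is very general. Keller and Schwarz, \cite{KS}, defined nodal domains for positivity preserving forms with compact resolvent and bounded their number by $n+k-1$, where $k$ is the multiplicity of $\lambda_n$. For finite graphs this bound is due to \cite{DGLS}. For local Dirichlet forms the bound $n$ is recovered in \cite{KS} by taking unique continuation as a hypothesis.

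This hypothesis is usually verified by means of ellipticity. In the plane, Alessandrini, \cite{Al}, proved Courant's theorem for uniformly elliptic operators with bounded measurable coefficients. Particular degenerate operators are treated in \cite{FH,YG}, and generic potentials in \cite{CH}. Already for the operator $-\partial_x^2-|x|^{2\alpha}\partial_y^2$, Frank and Helffer, \cite{FH}, obtain the bound $n+1$ and leave open whether $n$ holds.

We show that on surfaces the multiplicity can be removed without any ellipticity. Let $X$ be a locally compact subset of a closed surface of Euler characteristic $2-\gamma$. Let $Q$ be a local, regular positivity preserving form on $X$ with compact resolvent. Our main result, Theorem~\ref{t:main}, states that if no set of fewer than $2(n+\gamma)$ points separates $Q$, then the number $N(f)$ of nodal domains of every eigenfunction $f$ for $\lambda_n$ satisfies
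\[ N(f)\le n. \]
In particular, Courant's bound holds for all eigenvalues of every irreducible form of this kind for which points are polar, Corollary~\ref{c:polar}. The bound applies to all the notions of nodal domains in \cite{KS}. It follows from a unique continuation theorem which needs no connectivity assumption, Theorem~\ref{t:uc}: if an eigenfunction $g$ vanishes on a non-empty open set, then fewer than $2(N(g)+\gamma)$ points separate $Q$.

The topological input goes back to Cheng, \cite{Ch}: on a surface, many sign changes around a connected piece of the zero set force many nodal domains. On graphs, arguments of this type are used by van der Holst, \cite{vdH}, by Lin, Lippner, Mangoubi and Yau, \cite{LLMY}, and by Bou-Rabee, Cooperman and Ganguly, \cite{BCG}. The estimate for the boundary of a cluster of zeros in \cite[Section~4]{LLMY} is the closest relative of Theorem~\ref{t:uc}. Granlund and Marola, \cite{GM}, combine plane topology with a Harnack inequality to study solutions with finitely many nodal domains.

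For a general form, nodal domains might spiral towards the zero set without being joined to it by a path, and there is no Harnack inequality. We therefore do not look for sign changes of $g$ itself. We impose a Dirichlet condition on a large continuum $K$ on which $g$ vanishes, and proceed in two steps.
\begin{itemize}
\item By a fixed point argument, $g$ can be perturbed in a dense set of directions without increasing the number of nodal domains (Lemma~\ref{l:good}).
\item If no small set separates $Q$, there are many diffusion paths ending on $K$ along which the signs of these perturbations can be prescribed at will (Lemma~\ref{l:rank}).
\end{itemize}
Alternating signs then contradict Euler's formula. The use of path germs as boundary points follows Doob's approach to boundary limits, \cite{Do}.

Section~\ref{s:nodal} contains the definitions. In Section~\ref{s:cont} we show that nodal domains, although defined by the form, are topologically connected. The perturbations are constructed in Section~\ref{s:pert} and the theorems are proven in Section~\ref{s:main}. Section~\ref{s:ex} treats degenerate operators, including the planar case of the question in \cite{FH}. It also shows that $n+k-1$ is attained if locality, the surface or the connectivity assumption is dropped. The reduction to Dirichlet forms and the topological lemma are placed in two appendices.

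\section{Nodal domains and separating sets}\label{s:nodal}
Throughout, $X$ is a locally compact, separable metric space with a Radon measure $m$ of full support, and $Q$ is a densely defined, closed, non-negative symmetric form on the real space $L^2(X,m)$. We write $\langle u,v\rangle_Q=Q(u,v)+\langle u,v\rangle$ and $\cC=D(Q)\cap C_c(X)$. Unless stated otherwise, $Q$ has compact resolvent and is
\begin{itemize}
\item \emph{positivity preserving}: $|u|\in D(Q)$ and $Q(|u|)\le Q(u)$ for $u\in D(Q)$,
\item \emph{local}: $Q(u,v)=0$ whenever $uv=0$,
\item \emph{regular}: $\cC$ is dense in $D(Q)$ and uniformly dense in $C_c(X)$.
\end{itemize}
The eigenvalues $\lambda_1\le\lambda_2\le\ldots$ are counted with multiplicity. By $\Sigma$ we denote a closed connected surface, orientable or not, of Euler characteristic $2-\gamma$. For subsets of the plane one can take $\gamma=0$.

The space $D(Q)$ is a lattice, $\|u\wedge v\|_Q\le\|u\|_Q+\|v\|_Q$, and the embedding of $D(Q)$ into $L^2(X,m)$ is compact. We often use that a bounded sequence in $D(Q)$ which converges in $L^2$ converges weakly in $D(Q)$. Its limit therefore lies in every closed subspace of $D(Q)$ that contains the sequence.

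For measurable $A\subseteq X$ let
\begin{align*}
D(Q_A)&=\{u\in D(Q): u=0\text{ a.e.\ on }X\setminus A\},\\
\cS(A)&=\{u\in D(Q): 1_Au\in D(Q)\}.
\end{align*}
Locality gives
\begin{equation}\label{e:loc}
\|1_Au\|_Q^2=\langle u,1_Au\rangle_Q\le\|u\|_Q^2,\qquad u\in\cS(A).
\end{equation}
Hence $\cS(A)$ is a closed sublattice of $D(Q)$. Moreover, for fixed $u$ the sets $A$ with $u\in\cS(A)$ form a $\sigma$-algebra. This follows from \eqref{e:loc} and the identities $1_Au^\pm=u^\pm\wedge1_A|u|$ and $1_{A\cap B}|u|=1_A|u|\wedge1_B|u|$.

\begin{definition}
A \emph{decomposition} of $u\in D(Q)$ is a representation $u=u_1+\ldots+u_l$ with non-zero $u_i\in D(Q)$ and $u_iu_j=0$ for $i\ne j$. The supremum of the possible $l$ is denoted by $N(u)$. We call $\psi$ \emph{indecomposable} if $\psi\ge0$ and $N(\psi)=1$.
\end{definition}

If $l=N(u)$ is finite, a decomposition of length $l$ has the form $u=\sum_{i=1}^l\alpha_i\psi_i$ with signs $\alpha_i=\pm1$ and indecomposable $\psi_i$. The sets $\{\psi_i>0\}$ are the atoms of the above $\sigma$-algebra in $\{u\neq0\}$. We call them the positive and negative \emph{nodal domains} of $u$, according to the sign $\alpha_i$.

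\begin{remark}\label{r:KS}
Let $f$ be an eigenfunction for $\lambda_n$, of multiplicity $k$. By locality, $Q=\lambda_n\|\cdot\|^2$ on the span of the summands of any decomposition of $f$. So the min-max principle gives $N(f)\le n+k-1$. For every admissible nest $\mathcal A$, the $(Q,\mathcal A)$-nodal domains of \cite{KS} yield a decomposition of $f$, see \cite[Section~3]{KS}. Their number is thus at most $N(f)$. If $Q$ is a Dirichlet form, $X$ is locally connected and $f$ is continuous, the same holds for the connected components of $\{f\ne0\}$, see \cite[Section~4.2.1]{KS}.
\end{remark}

We record a standard inequality. For $v,h\in D(Q)$,
\begin{equation}\label{e:exc}
\langle h,(v-h)^+\rangle_Q\ge0\quad\Longrightarrow\quad\|v\wedge h\|_Q\le\|v\|_Q.
\end{equation}
Indeed, with $w=(v-h)^+$ we have $v=v\wedge h+w$ and $v\wedge h=h-(v-h)^-$, so that $\langle v\wedge h,w\rangle_Q=\langle h,w\rangle_Q\ge0$.

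\begin{lemma}\label{l:ground}
If $D(Q_A)\ne\{0\}$, then there is an indecomposable $\psi\in D(Q_A)$ such that $D(Q_A)\subseteq\cS(\{\psi>0\})$.
\end{lemma}
\begin{proof}
By compactness, $\|v\|_Q^2/\|v\|^2$ attains its minimum $\beta$ on $D(Q_A)$. The minimizers are the non-zero solutions $e\in D(Q_A)$ of $\langle e,v\rangle_Q=\beta\langle e,v\rangle$, $v\in D(Q_A)$, and they span a space of finite dimension. By \eqref{e:loc}, the summands in a decomposition of a minimizer are minimizers. Hence there is an indecomposable minimizer $\psi$. For $0\le v\in D(Q_A)$, \eqref{e:exc} gives $\|v\wedge j\psi\|_Q\le\|v\|_Q$. Letting $j\to\infty$ we get $1_{\{\psi>0\}}v\in D(Q)$.
\end{proof}

\begin{definition}
A finite, possibly empty, set $S\subseteq X$ \emph{separates} $Q$ if there is a measurable $A$ such that $D(Q_A)$ and $D(Q_{X\setminus A})$ are non-trivial and
\[ D(Q)\cap C_c(X\setminus S)\subseteq\cS(A). \]
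\end{definition}

Thus $A$ and its complement interact only through $S$. In particular, the empty set separates $Q$ if and only if $Q$ is not irreducible, cf.\ \cite[Appendix~B]{KS}.

\begin{lemma}\label{l:cut}
Let $D(Q_A)$ and $D(Q_{X\setminus A})$ be non-trivial and let $\cS(A)$ have finite codimension $p$ in $D(Q)$. Then a set of at most $p$ points separates $Q$.
\end{lemma}
\begin{proof}
Let $S$ be the set of common zeros of the lattice $J=\cS(A)\cap\cC$. By regularity, evaluations at distinct points are linearly independent on $\cC$. Since $J$ has codimension at most $p$ in $\cC$, the set $S$ has at most $p$ points. Let $0\le\phi\in D(Q)\cap C_c(X\setminus S)$. As $\phi$ has compact support, a finite sum $\chi$ of non-negative elements of $J$ satisfies $\chi\ge\phi$. Then $1_A\phi=\phi\wedge1_A\chi\in D(Q)$.
\end{proof}

\section{Continua in nodal domains}\label{s:cont}
A \emph{compact nest} is an increasing sequence of compact sets $E_j$ such that $\bigcup_jD(Q_{E_j})$ is dense in $D(Q)$. In this section and the next we make the following assumption.
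\begin{itemize}
\item[(D)] $Q$ is a Dirichlet form, and there are a compact nest $(E_j)$ and an injective map $\iota\colon\bigcup_jE_j\to\Sigma$ which is continuous on each $E_j$.
\end{itemize}
Appendix~\ref{a:red} reduces positivity preserving forms on subsets of $\Sigma$ to this case.

We use the basic potential theory of \cite[Chapter~2]{FOT}. Elements of $D(Q)$ are represented by quasi-continuous Borel functions, and \emph{polar} means of capacity zero. An inequality between such functions which holds a.e.\ on an open set holds there quasi-everywhere (q.e.). For a Borel set $B$,
\[ D^B=\{u\in D(Q):u=0\text{ q.e.\ on }X\setminus B\} \]
is a closed subspace of $D(Q)$. A \emph{continuum} is a non-empty compact connected set.

\begin{lemma}\label{l:cont}
Let $\psi$ be indecomposable. Then there is an increasing sequence of continua in $\{\psi>0\}$, each contained in some $E_j$, such that $\psi=0$ q.e.\ outside their union.
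\end{lemma}
\begin{proof}
We begin with two observations on a compact set $F$. Let $A$ be open and closed in $F$. Choose $0\le\chi\in\cC$ with $\chi\ge1$ on $A$ and $\chi=0$ on $F\setminus A$. For bounded $0\le v\in D(Q_F)$ we have $1_Av=v\wedge(\|v\|_\infty\chi)\in D(Q)$. By truncation, $D(Q_F)\subseteq\cS(A)$. Every connected component $K$ of $F$ is a countable intersection of such sets $A$. Therefore
\begin{equation}\label{e:comp}
D(Q_F)\subseteq\cS(K).
\end{equation}
Secondly, if $D(Q_F)\ne\{0\}$, then some component of $F$ has positive measure. To see this, take an indecomposable $e\in D(Q_F)$ by Lemma~\ref{l:ground}. Each set $A$ as above has zero or full measure with respect to $e^2m$. Since any two components are separated by such a set, the support of $e^2m$ lies in one component.

Now choose a compact nest $E_j'\subseteq E_j$ such that $\psi$ is continuous on each $E_j'$. The sets $F_j=E_j'\cap\{\psi\ge1/j\}$ are compact and increasing. Let $v_i\in\bigcup_jD(Q_{E_j'})$ converge to $\psi$ in $D(Q)$. The functions
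\[ w_i=v_i^+\wedge(\psi-1/i)^+\in\bigcup_jD(Q_{F_j}) \]
are bounded in $D(Q)$ and converge to $\psi$ in $L^2$. In particular, some $F_{j_0}$ has a component of positive measure. For $j\ge j_0$ let $K_j$ be the component of $F_j$ containing it, and let $C=\bigcup_jK_j$.

By \eqref{e:comp}, $1_{K_j}w_i\in D(Q)$ for fixed $i$ and large $j$. Since $K_j$ is closed, this function belongs to $D^{K_j}\subseteq D^C$. Letting first $j\to\infty$ and then $i\to\infty$, and using \eqref{e:loc}, we obtain $1_C\psi\in D^C$. This function is non-zero and $\psi$ is indecomposable. Hence $\psi=1_C\psi\in D^C$.
\end{proof}

After changing $\psi$ on a polar set, $\{\psi>0\}$ thus equals the union of these continua. From now on we take the nodal domains of a function $u$ with $N(u)<\infty$ in this form. By removing a polar set beforehand, we also arrange that they are pairwise disjoint, and disjoint from $K$ when $u\in D^{X\setminus K}$ for a given compact set $K$.

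\section{Perturbations of an eigenfunction}\label{s:pert}
We keep assumption (D) and fix a compact set $K\subseteq X$. For $s\in L^2(X,m)$ define $Gs\in D^{X\setminus K}$ by
\[ \langle Gs,v\rangle_Q=\langle s,v\rangle,\qquad v\in D^{X\setminus K}. \]
The operator $G$ is compact on $L^2(X,m)$.

\subsection{Measures on path germs}
The form $Q$ is associated with a diffusion, \cite[Theorem~7.2.2]{FOT}. This is a strong Markov process whose paths $\omega$ are continuous before their lifetime $\zeta$. We write $\sigma_B=\inf\{t>0:\omega(t)\in B\}$ and use two standard facts.
\begin{itemize}
\item[(P1)] For a Borel set $B$ and $v\in D(Q)$, the function $H_Bv(x)=\E_x[e^{-\sigma_B}v(\omega(\sigma_B))]$ is the projection of $v$ onto the orthogonal complement of $D^{X\setminus B}$ in $D(Q)$, \cite[Theorem~4.3.1]{FOT}.
\item[(P2)] For a.e.\ starting point, almost surely the path avoids a given polar set, a given $v\in D(Q)$ is continuous along it on $[0,\zeta)$, and each set $\omega([0,t])$, $t<\zeta$, lies in some $E_j$, \cite[Sections~4.1, 4.2 and Lemma~5.1.6]{FOT}.
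\end{itemize}

Let $\sigma=\sigma_K$, and let $W$ be the set of paths with $\omega(0)\notin K$ and $\sigma<\infty$. On $W$ we have $\sigma>0$ and $\omega(\sigma)\in K$. Let $\cG$ be the $\sigma$-algebra of universally measurable $B\subseteq W$ such that
\[ \omega\in B\iff\omega(t+\cdot)\in B\qquad\text{for all }\omega\in W,\ 0\le t<\sigma(\omega). \]
We say that $\omega\in W$ \emph{arrives through} a Borel set $C$ if $\omega([a,\sigma))\subseteq C$ for some $a<\sigma$. This event belongs to $\cG$, as one can take $a$ rational and hitting times of Borel sets are universally measurable. The endpoint $\omega(\sigma)$ is also $\cG$-measurable.

For $B\in\cG$ and $s\in L^2(X,m)$ let
\[ e_B(x)=\E_x[e^{-\sigma}1_B],\qquad\nu_s(B)=\langle s,e_B\rangle. \]
The function $e_B$ vanishes on $K$. If $\chi\in\cC$ satisfies $\chi\ge1_K$, then $0\le e_B\le H_K\chi\in L^2(X,m)$. So $s\mapsto\nu_s$ is a bounded linear map into the finite signed measures on $\cG$. If $s$ vanishes a.e.\ on $K$, then
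\begin{equation}\label{e:push}
\int\phi(\omega(\sigma))\,d\nu_s(\omega)=\langle s,H_K\phi\rangle,\qquad\phi\in\cC.
\end{equation}
One may think of $\nu_s$ as the flux of $Gs$ into $K$, resolved according to the way in which $K$ is approached. The next lemma relates the sign of this flux to the sign of $Gs$.

\begin{lemma}\label{l:arrive}
Let $V\ge0$ be bounded and let $u=G(Vu)$ satisfy $N(u)<\infty$. Then the positive (negative) part of $\nu_{Vu}$ is carried by the paths that arrive through a positive (negative) nodal domain of $u$.
\end{lemma}
\begin{proof}
Write $u=\sum_i\alpha_i\psi_i$ with nodal domains $C_i=\{\psi_i>0\}\subseteq X\setminus K$. By locality,
\[ \langle\psi_i,v\rangle_Q=\alpha_i\langle u,v\rangle_Q=\langle V\psi_i,v\rangle,\qquad v\in D^{C_i}. \]
Let $\tau_i=\sigma_{X\setminus C_i}\le\sigma$ and define a positive measure on $X$ by
\[ \mu_i(A)=\int V(x)\psi_i(x)\,\E_x[e^{-\tau_i}1_A(\omega(\tau_i))]\,dm(x). \]
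For $\phi\in\cC$ we insert $v=\phi-H_{X\setminus C_i}\phi$. Since $\psi_i\in D^{C_i}$, (P1) yields
\[ \int\phi\,d\mu_i=\langle V\psi_i,H_{X\setminus C_i}\phi\rangle=\langle V\psi_i,\phi\rangle-\langle\psi_i,\phi\rangle_Q. \]
In particular, $\mu_i$ is a Radon measure. If $\phi$ is supported in $X\setminus K$, then
\[ \sum_i\alpha_i\int\phi\,d\mu_i=\langle Vu,\phi\rangle-\langle u,\phi\rangle_Q=0. \]
By regularity, $\sum_i\alpha_i\mu_i$ vanishes on $X\setminus K$.

Let $B\in\cG$ and $x\in C_i$. We apply the strong Markov property on $\{\tau_i<\sigma\}$. As $B$ is shift invariant and $e_B=0$ on $K$, this gives
\[ e_B(x)=\E_x[e^{-\sigma}1_{B\cap\{\tau_i=\sigma\}}]+\E_x[e^{-\tau_i}e_B(\omega(\tau_i))]. \]
Integrate against $\alpha_iV\psi_i\,dm$ and sum over $i$. All integrals are finite because $e_B\in L^2(X,m)$. The second terms add up to $\sum_i\alpha_i\int e_B\,d\mu_i=0$. Therefore
\[ \nu_{Vu}(B)=\sum_i\alpha_i\int V(x)\psi_i(x)\,\E_x[e^{-\sigma}1_{B\cap\{\tau_i=\sigma\}}]\,dm(x). \]
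As a function of $B$, the $i$-th integral is a positive measure carried by the paths that arrive through $C_i$. The claim follows.
\end{proof}

\subsection{Perturbations without additional nodal domains}
Let $g$ be an eigenfunction of $Q$ with eigenvalue $\lambda$ which vanishes q.e.\ on $K$. Put $\Lambda=\lambda+1$ and $Y=\{g\ne0\}$. Then $g=\Lambda Gg$.

\begin{definition}
We call $s\in L^2(Y,m)$ \emph{admissible} if there are $\epsilon>0$ and a bounded $V\ge0$ such that $u=G(g+\epsilon s)$ satisfies
\[ g+\epsilon s=Vu\qquad\text{and}\qquad N(u)\le N(g). \]
\end{definition}

\begin{lemma}\label{l:good}
The admissible functions are dense in $L^2(Y,m)$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be a closed ball in $L^2(Y,m)$ with centre $s_0$. The operator $T=\Lambda1_YG$ is compact on $L^2(Y,m)$ and $Tg=g$. For $\epsilon>0$ and $s\in\mathcal B$ define $\Psi_\epsilon(s)\in L^2(Y,m)$ by
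\[ g+\epsilon\Psi_\epsilon(s)=\operatorname{med}\big(0,\ g+\epsilon s_0,\ 2(g+\epsilon Ts)\big), \]
where $\operatorname{med}$ is the pointwise median. As $\Psi_\epsilon(s)$ is a Lipschitz function of $Ts$, the map $\Psi_\epsilon$ is continuous with relatively compact image.

Let $w=|s_0|+2|Ts|$. Where $|g|\ge\epsilon w$, the value $g+\epsilon s_0$ lies between $0$ and $2(g+\epsilon Ts)$, and so $\Psi_\epsilon(s)=s_0$. Elsewhere we have $|\Psi_\epsilon(s)-s_0|\le|g+\epsilon s_0|/\epsilon\le2w$. Thus
\[ |\Psi_\epsilon(s)-s_0|\le2\big(2w-|g|/\epsilon\big)^+. \]
For fixed $w$ the right hand side tends to $0$ in $L^2(Y,m)$ as $\epsilon\to0$, since $g\ne0$ on $Y$. It is Lipschitz in $w$ uniformly in $\epsilon$, and $w$ ranges over a relatively compact set. The convergence is therefore uniform in $s\in\mathcal B$. So for all small $\epsilon$ the map $\Psi_\epsilon$ sends $\mathcal B$ into itself, and it has a fixed point $s_\epsilon$ by Schauder's theorem.

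Let $u_\epsilon=G(g+\epsilon s_\epsilon)$. By the fixed point equation, $g+\epsilon s_\epsilon$ lies between $0$ and $2(g+\epsilon Ts_\epsilon)=2\Lambda1_Yu_\epsilon$. Hence
\[ g+\epsilon s_\epsilon=V_\epsilon u_\epsilon\qquad\text{with}\qquad0\le V_\epsilon\le2\Lambda1_Y. \]

It remains to show $N(u_\epsilon)\le N(g)$ for small $\epsilon$. Otherwise, along a sequence $\epsilon\to0$, there are decompositions $u_\epsilon=u_{\epsilon,1}+\ldots+u_{\epsilon,l}$ with $l=N(g)+1$. Note that $u_\epsilon\to g/\Lambda$ in $D(Q)$. From $|u_{\epsilon,i}|\le|u_\epsilon|$ we get $u_{\epsilon,i}\in D^{X\setminus K}$. By \eqref{e:loc} these functions are bounded in $D(Q)$ and
\[ \|u_{\epsilon,i}\|_Q^2=\langle u_\epsilon,u_{\epsilon,i}\rangle_Q=\int V_\epsilon u_{\epsilon,i}^2\,dm\le2\Lambda\|1_Yu_{\epsilon,i}\|^2. \]
By compactness we may assume that
\[ u_{\epsilon,i}\to g_i\in D(Q),\qquad u_{\epsilon,i}/\|u_{\epsilon,i}\|_Q\to v_i \]
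in $L^2$ and almost everywhere. Then $\|1_Yv_i\|^2\ge1/(2\Lambda)$. At a.e.\ point of $Y\cap\{v_i\ne0\}$ we eventually have $u_{\epsilon,i}\ne0$, that is, $u_{\epsilon,i}=u_\epsilon$. So $g_i=g/\Lambda\ne0$ there. Hence $g/\Lambda=g_1+\ldots+g_l$ is a decomposition of length $N(g)+1$, which is impossible.
\end{proof}

\subsection{Prescribing signs}
We now combine the two lemmas. This is the only step that uses the surface.

\begin{lemma}\label{l:rank}
Let $g$ be an eigenfunction, $Y=\{g\ne0\}$, and let $\psi\in D(Q)$ satisfy $\psi g=0$. Let $K\subseteq\{\psi>0\}$ be a continuum contained in some $E_j$. Then the operator $1_YH_K\colon D(Q)\to L^2(Y,m)$ has rank less than $2(N(g)+\gamma)$.
\end{lemma}
\begin{proof}
Since $\psi g=0$ q.e., $g$ vanishes q.e.\ on $K$. We first show $\nu_g=0$. By Lemma~\ref{l:arrive} with $V=\Lambda$, the measure $\nu_g$ is carried by the paths that arrive through a nodal domain of $g$. On these domains $\psi=0$ q.e., whereas $\psi>0$ on $K$. By (P2), these paths have probability zero for a.e.\ starting point. So $\nu_g=0$.

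Let $p=2(N(g)+\gamma)$. By \eqref{e:push}, the range of $1_YH_K$ is orthogonal to all $s\in L^2(Y,m)$ with $\nu_s=0$. It therefore suffices to show that $s\mapsto\nu_s$ has rank less than $p$ on $L^2(Y,m)$. Assume that $\nu_{s_1},\ldots,\nu_{s_p}$ are linearly independent.

Let $\nu=\nu_{s_*}$ for a strictly positive $s_*\in L^2(X,m)$. Every $\nu_s$ has a density $\rho_s\in L^1(\nu)$, which depends linearly and continuously on $s$. Fix a version of $\rho=(\rho_{s_1},\ldots,\rho_{s_p})$. If $s$ is admissible, with corresponding $\epsilon$, $V$ and $u=u_s$, then $\nu_{Vu}=\nu_g+\epsilon\nu_s=\epsilon\nu_s$. So by Lemma~\ref{l:arrive} the following holds for $\nu$-a.e.\ $\omega$.
\begin{itemize}
\item[$(*)$] If $\rho_s(\omega)\ne0$, then $\omega$ arrives through a nodal domain of $u_s$ whose sign is that of $\rho_s(\omega)$.
\end{itemize}
For each $c\in\mathbb Q^p$, Lemma~\ref{l:good} gives a sequence of admissible functions converging to $\sum_ic_is_i$. Passing to a subsequence, their densities converge to $c\cdot\rho$ $\nu$-almost everywhere. Altogether these are countably many functions. Hence there is a set $W_0$ of full $\nu$-measure on which all these convergences hold, and on which $(*)$ holds for all these functions. By (P2) we may also assume that every path in $W_0$ arrives through some $E_j$.

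By linear independence, the vectors $\rho(\omega)$, $\omega\in W_0$, span $\R^p$. Choose $\omega_1,\ldots,\omega_p\in W_0$ for which they form a basis. Given $\alpha\in\{\pm1\}^p$, there is $c\in\mathbb Q^p$ with $\alpha_i\,c\cdot\rho(\omega_i)>0$ for all $i$. Then one of the chosen admissible functions $s$ satisfies $\alpha_i\rho_s(\omega_i)>0$ for all $i$. By $(*)$, every $\omega_i$ arrives through a nodal domain of $u_s$ of sign $\alpha_i$. The nodal domains of $u_s$ are at most $N(g)$ disjoint subsets of $X\setminus K$ of the form given by Lemma~\ref{l:cont}.

Restrict each $\omega_i$ to an interval $[a_i,\sigma(\omega_i)]$ which is short enough to serve for all $2^p$ sign vectors and whose image lies in some $E_j$. Now apply $\iota$ to $K$, to these paths and to the nodal domains. The images satisfy the assumptions of Lemma~\ref{l:top} with $l=N(g)$. That lemma gives $p\le2(N(g)-1+\gamma)$, a contradiction.
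\end{proof}

\section{The nodal domain theorem}\label{s:main}
In this section $X$ is a locally compact subset of $\Sigma$, and (D) is no longer assumed.

\begin{proposition}\label{p:codim}
Let $g$ be an eigenfunction and $Z=\{g=0\}$. If $D(Q_Z)\ne\{0\}$, then there is a non-zero $\psi\ge0$ in $D(Q_Z)$ such that $\cS(\{\psi>0\})$ has codimension less than $2(N(g)+\gamma)$.
\end{proposition}
\begin{proof}
The statement involves only the form and the lattice structure of $L^2(X,m)$. It is also unaffected by adding $\|\cdot\|^2$ to the form. By Lemma~\ref{l:red} we may therefore replace the assumption $X\subseteq\Sigma$ by (D).

Let $p=2(N(g)+\gamma)$ and $Y=X\setminus Z$. By Lemmas~\ref{l:ground} and~\ref{l:cont} there is an indecomposable $\psi\in D(Q_Z)$ such that $O=\{\psi>0\}$ satisfies $D(Q_Z)\subseteq\cS(O)$ and is an increasing union of continua $K_j$, each contained in a member of the nest. By Lemma~\ref{l:rank}, each $1_YH_{K_j}$ has rank less than $p$.

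The orthogonal projections $H_{K_j}$ increase. So they converge strongly in $D(Q)$ to a projection $H$. As linear independence is an open condition, $1_YH$ also has rank less than $p$. Moreover, $H_{K_j}v=v$ a.e.\ on $K_j$, and thus $Hv=v$ a.e.\ on $O$.

If $1_YHv=0$, then $Hv\in D(Q_Z)\subseteq\cS(O)$ and $1_Ov=1_OHv\in D(Q)$. Hence $\cS(O)$ contains the kernel of $1_YH$.
\end{proof}

\begin{theorem}[Unique continuation]\label{t:uc}
Let $X$ be a locally compact subset of a closed surface of Euler characteristic $2-\gamma$. Let $Q$ be a local, regular positivity preserving form on $X$ with compact resolvent. If an eigenfunction $g$ satisfies $gv=0$ for some non-zero $v\in D(Q)$, then a set of fewer than $2(N(g)+\gamma)$ points separates $Q$. This applies in particular if $g$ vanishes on a non-empty open set.
\end{theorem}
\begin{proof}
Take $\psi$ from Proposition~\ref{p:codim} and let $A=\{\psi>0\}$. Then $\psi\in D(Q_A)$ and $g\in D(Q_{X\setminus A})$, so Lemma~\ref{l:cut} applies.

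Suppose $g$ vanishes on an open neighbourhood $U$ of a point $x$. By regularity there are $\phi,\eta\in\cC$ which are positive at $x$ and such that $\eta<0$ on $\operatorname{supp}\phi\setminus U$. We can then take $v=\phi^+\wedge\eta^+$.
\end{proof}

The main theorem now follows by Courant's argument.

\begin{theorem}[Courant bound on surfaces]\label{t:main}
Let $X$ be a locally compact subset of a closed surface of Euler characteristic $2-\gamma$. Let $Q$ be a local, regular positivity preserving form on $X$ with compact resolvent. If no set of fewer than $2(n+\gamma)$ points separates $Q$, then every eigenfunction $f$ for $\lambda_n$ satisfies
\[ N(f)\le n. \]
\end{theorem}
\begin{proof}
Let $f=\sum_{i=1}^l\alpha_i\psi_i$ with indecomposable $\psi_i$ and $l=N(f)$, and assume $l>n$. Choose a non-zero $g=\sum_{i=1}^nc_i\psi_i$ orthogonal to the first $n-1$ elements of an orthonormal eigenbasis. By Remark~\ref{r:KS} we have $Q(g)=\lambda_n\|g\|^2$. So $g$ is an eigenfunction by the variational principle.

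If $g\in\cS(A)$ and $c_i\ne0$, then $\psi_i\in\cS(A)$, so $1_A\psi_i$ equals $0$ or $\psi_i$. Thus $N(g)\le n$. Since $g\psi_{n+1}=0$, Theorem~\ref{t:uc} gives a separating set of fewer than $2(n+\gamma)$ points, contrary to the assumption.
\end{proof}

We say that \emph{points are polar} for $Q$ if $D(Q)\cap C_c(X\setminus S)$ is dense in $D(Q)$ for every finite $S$. For Dirichlet forms this means that points have capacity zero. In this case a finite set separates $Q$ only if the empty set does, because $\cS(A)$ is closed. This gives the following corollary.

\begin{corollary}\label{c:polar}
Let $Q$ be an irreducible, local, regular positivity preserving form with compact resolvent on a locally compact subset of a closed surface. Assume that points are polar. Then for every $n$, each eigenfunction for $\lambda_n$ has at most $n$ nodal domains and vanishes on no non-empty open set.
\end{corollary}

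\begin{remark}
The bound $n$ is attained for each $n$ by the Laplacian on a sufficiently thin rectangle. We do not claim that the threshold $2(n+\gamma)$ in Theorem~\ref{t:main} is optimal.
\end{remark}

\section{Examples}\label{s:ex}
\subsection{Degenerate elliptic operators}
Let $\Omega\subseteq\R^2$ be open and connected. Let $a$ be a field of positive semi-definite symmetric matrices, and let $w>0$ and $q\ge0$. We assume $a,w,q\in L^1_{\mathrm{loc}}(\Omega)$ and that
\[ Q(u)=\int_\Omega(a\nabla u\cdot\nabla u+qu^2)\,dx,\qquad u\in C_c^\infty(\Omega), \]
is closable in $L^2(\Omega,w\,dx)$. The closure, again denoted by $Q$, is a local, regular Dirichlet form, see \cite[Section~3.1]{FOT}.

\begin{corollary}\label{c:deg}
Assume that $Q$ has compact resolvent and that
\begin{itemize}
\item[(a)] $a$ is locally bounded and $Q$ is irreducible, or
\item[(b)] $a$ is invertible a.e.\ and $a^{-1}\in L^1_{\mathrm{loc}}(\Omega)$.
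\end{itemize}
Then every eigenfunction for $\lambda_n$ has at most $n$ nodal domains.
\end{corollary}
\begin{proof}
In case (a), logarithmic cut-off functions show that points are polar. So Corollary~\ref{c:polar} applies.

In case (b), for discs $U\Subset\Omega$ and $u\in C_c^\infty(\Omega)$ we have
\[ \Big(\int_U|\nabla u|\,dx\Big)^2\le Q(u)\int_U\|a^{-1}\|\,dx. \]
Together with the Poincar\'e inequality this gives $D(Q)\subseteq W^{1,1}_{\mathrm{loc}}(\Omega)$. If $S$ is finite and $C_c^\infty(\Omega\setminus S)\subseteq\cS(A)$, then $1_A\in W^{1,1}_{\mathrm{loc}}(\Omega\setminus S)$. As $\Omega\setminus S$ is connected, $1_A$ is a.e.\ constant. So no finite set separates $Q$, and Theorem~\ref{t:main} applies.
\end{proof}

Separation depends only on $D(Q)$. The conclusion therefore persists if one adds a potential of either sign with relative form bound less than one. After adding a constant, the resulting form satisfies our standing assumptions, although it need not be a Dirichlet form.

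\begin{example}[Baouendi--Grushin operators]
Consider $-\partial_x^2-|x|^{2\alpha}\partial_y^2$, $\alpha\ge0$, on $\Omega$ with Dirichlet boundary conditions, and assume that the spectrum is discrete. If $A$ is invariant, then $1_A$ is in $H^1_{\mathrm{loc}}$, and hence locally constant, off the line $x=0$. Since $\partial_x1_A\in L^2_{\mathrm{loc}}(\Omega)$, it does not jump across this line. So the form is irreducible. By Corollary~\ref{c:deg} and Remark~\ref{r:KS}, the set $\{f\ne0\}$ has at most $n$ connected components for every eigenfunction $f$ for $\lambda_n$; see \cite{FH} for the continuity of $f$. This answers the question following the Courant theorem in \cite[Section~2.1]{FH} in the planar case.
\end{example}

\subsection{The role of the assumptions}
Fix $l\ge3$ and non-zero numbers $c_1,\ldots,c_l$ with sum zero. Each of the following forms is an irreducible, regular Dirichlet form with compact resolvent. In each case $\lambda_2$ has multiplicity $k=l-1$ and has an eigenfunction with $l=n+k-1$ nodal domains, where $n=2$.

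\begin{example}[A separating point]
Let $X\subseteq\R^2$ be a metric star with $l$ edges of length one, and let $Q(u)=\int|u'|^2$ on $H^1(X)$. Then $\lambda_2=\pi^2/4$. An eigenfunction is given by $c_i\sin(\pi t/2)$ on the $i$-th edge, where $t$ is the distance to the centre.
\end{example}

\begin{example}[No surface]
Take the product of this star with $[0,1]$, with the form $\int|\nabla u|^2$ and Neumann conditions. It is a two-dimensional polyhedron in $\R^3$. The form is local and points are polar. The second eigenvalue and its eigenfunctions are those of the star.
\end{example}

\begin{example}[No locality]
Let $X\subseteq\R^2$ consist of disjoint closed unit squares $X_0,\ldots,X_l$, and consider
\[ Q(u)=\int_X|\nabla u|^2\,dx+\sum_{i=1}^l\int_{X_0}\int_{X_i}(u(x)-u(y))^2\,dx\,dy \]
on $H^1(X)$. Points are polar. The functions that are constant on each square reduce $Q$ and give the eigenvalues $0$, $1$ and $l+1$. On their orthogonal complement $Q\ge\pi^2\|\cdot\|^2$. So $\lambda_2=1$, with eigenfunction $\sum_{i=1}^lc_i1_{X_i}$. Its nodal domains in the sense of \cite{KS} are $X_1,\ldots,X_l$.
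\end{example}

\appendix
\section{Reduction to Dirichlet forms}\label{a:red}
We use an $h$-transform, as in the work of Ma and R\"ockner, \cite{MR}. Recall that a Dirichlet form is \emph{quasi-regular} if it has a compact nest, a dense set of elements with quasi-continuous versions, and countably many such versions that separate points outside an exceptional set. By \cite{CMR}, see also \cite[Theorem~1.4.3]{CF}, every such form is quasi-homeomorphic to a regular Dirichlet form on a locally compact, separable metric space. This means that there are compact nests $(F_j)$ and $(E_j)$ for the two forms and a bijection $\bigcup_jF_j\to\bigcup_jE_j$ which maps each $F_j$ homeomorphically onto $E_j$ and transports the measure and the form.

\begin{lemma}\label{l:red}
Let $X\subseteq\Sigma$ and let $Q$ be as in Section~\ref{s:nodal}. Then a unitary lattice isomorphism $L^2(X,m)\to L^2(X',m')$ carries $\|\cdot\|_Q^2$ to a local, regular form with compact resolvent that satisfies \textup{(D)}.
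\end{lemma}
\begin{proof}
A rapidly convergent sum of non-negative elements of $\cC$ gives a bounded, continuous, strictly positive $\chi\in D(Q)$. Let $h$ be the element of least norm in the closed convex set $\{v\in D(Q):v\ge\chi\}$. Then $\langle h,v\rangle_Q\ge0$ for all $0\le v\in D(Q)$. Define
\[ Q^h(u)=\|hu\|_Q^2,\qquad D(Q^h)=h^{-1}D(Q)\subseteq L^2(X,h^2m). \]
This form is closed and local and has compact resolvent. It is a Dirichlet form by \eqref{e:exc}, since $h\cdot(0\vee u\wedge1)=(hu)^+\wedge h$.

To check quasi-regularity, choose $u_i\in\cC$ converging to $h$ in $D(Q)$ with $\|u_{i+1}-u_i\|_Q\le4^{-i}$. Let
\[ U_j=\bigcup_{i\ge j}\{|u_{i+1}-u_i|>2^{-i}\chi\},\qquad v_j=\sum_{i\ge j}2^i|u_{i+1}-u_i|. \]
The sets $U_j$ are open, $v_j\ge\chi$ on $U_j$, and $\|v_j\|_Q\to0$. Let $F_j=X_j\setminus U_j$, where $X_j$ are increasing compact sets whose interiors cover $X$.

If $0\le\phi\in\cC$, then $\phi\le c\chi$ for some $c>0$. The functions $(\phi-cv_j)^+$ lie in $D(Q_{F_j})$ for large $j$ and converge weakly to $\phi$. Hence $(F_j)$ is a compact nest for $Q$, and thus for $Q^h$.

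The sequence $(u_i)$ converges uniformly on each $F_j$. So the version $\chi\vee\lim_iu_i$ of $h$ is continuous and positive on each $F_j$. The functions $\phi/h$, $\phi\in\cC$, are therefore quasi-continuous, and they are dense in $D(Q^h)$. For $x\ne y$ there is $\phi\in\cC$ with $\phi(x)>0>\phi(y)$, and countably many $\phi$ suffice for all pairs by the Lindel\"of property. Thus $Q^h$ is quasi-regular.

Take a regular Dirichlet form quasi-homeomorphic to $Q^h$, and let $\iota\colon\bigcup_jE_j\to X\subseteq\Sigma$ be the inverse of the quasi-homeomorphism. The required isomorphism is $u\mapsto(u/h)\circ\iota$.
\end{proof}

\section{A topological lemma}
The continuum in the next lemma need not be path connected, so there is no obvious cyclic order of the paths around it. For this reason we assume that all sign vectors can be realized.

\begin{lemma}\label{l:top}
Let $K\subseteq\Sigma$ be a continuum, let $p\ge2$ be even, and let $\omega_1,\ldots,\omega_p\colon[0,1]\to\Sigma$ be continuous with $\omega_i^{-1}(K)=\{1\}$. Put $P_i=\omega_i([0,1))$. Suppose that for every $\alpha\in\{\pm1\}^p$ there is a family of at most $l$ disjoint subsets of $\Sigma\setminus K$ such that
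\begin{itemize}
\item each member is an increasing union of continua,
\item each $P_i$ is contained in a member,
\item $P_i$ and $P_j$ lie in different members if $\alpha_i\ne\alpha_j$.
\end{itemize}
Then $p\le2(l-1+\gamma)$.
\end{lemma}
\begin{proof}
Fix $\alpha$. For each member $C$ of its family, take the union of the sets $P_i\subseteq C$ and of a continuum in $C$ containing their initial points. These unions are connected, pairwise disjoint and closed in $\Sigma\setminus K$. So they have pairwise disjoint, connected, open neighbourhoods in $\Sigma\setminus K$. We call these the \emph{$\alpha$-regions}.

For each $i$, intersect over all $\alpha$ the $\alpha$-regions containing $P_i$, and let $U_i$ be the component of this intersection that contains $P_i$. The sets $U_i$ are open and connected, and their closures meet $K$. They are pairwise disjoint, since any two indices have different signs for some $\alpha$.

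Triangulate $\Sigma$; all arcs and trees below are piecewise linear. In every region, for every $\alpha$, choose a tree containing the points $\omega_i(0)$ that lie in the region. These finitely many trees miss $K$. So $K$ has a connected open neighbourhood $R$ that misses all of them. Since $R$ meets every $U_i$, there is a tree $\Theta\subseteq R$ that meets every $U_i$. Choose an arc $a_i\subseteq U_i$ from $\Theta$ to $\omega_i(0)$ that meets $\Theta$ only in its initial point.

Contract $\Theta$ to a point $z$. The arcs $a_i$ leave $z$ in some cyclic order. Now choose $\alpha$ alternating in this order. Cut each $a_i$ at its first point on the tree of its $\alpha$-region, and contract these trees to points as well. Discarding isolated vertices, we obtain a connected bipartite multigraph embedded in $\Sigma$. It has at most $l+1$ vertices and $p$ edges, all incident with $z$.

Edges that are consecutive at $z$ lead to different vertices. So every boundary walk of a regular neighbourhood of the graph has length at least four, and there are at most $p/2$ such walks. Capping them with discs gives a closed surface whose Euler characteristic is at least that of $\Sigma$. Therefore
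\[ 2-\gamma\le(l+1)-p+p/2, \]
which is the claim.
\end{proof}

\end{document}
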